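\documentclass{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, mathrsfs, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scrA}{\mathscr{A}}
\DeclareMathOperator{\dist}{dist}

\title{The Khintchine--Groshev theorem for Meyer sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inhomogeneous Khintchine--Groshev theorem determines how closely a typical linear subspace approaches the points of a translated lattice. We prove that it holds, in all dimensions $(n,m)$, when the lattice is replaced by an arbitrary quasicrystal in the sense of Meyer. For $nm\geq3$ the approximating function need not be monotonic. We also show that the theorem fails for some sets obtained from $\Z^{n+m}$ by displacements that tend to zero.
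\end{abstract}

\maketitle

\section{Introduction}

Let $\psi:\N\to\R_{\geq0}$ be non-increasing. Khintchine \cite{Khi24} proved that the inequality $|qx-p|<\psi(q)$ has infinitely many solutions $(q,p)\in\N\times\Z$ for almost all or almost no $x$, according as $\sum\psi(q)$ diverges or converges. Versions in higher dimensions are due to Khintchine \cite{Khi26} and Groshev \cite{Gro38}, and inhomogeneous versions to Sz\"usz \cite{Szu58} and Schmidt \cite{Sch64}. All of them concern the points of a discrete set that lie near a typical subspace, and we state them in that form.

Fix $n,m\in\N$, and write $|\cdot|$ for the maximum norm. Given a discrete set $\Lambda\subset\R^n\times\R^m$ and a function $\psi:\N\to\R_{\geq0}$, let $\scrA(\Lambda,\psi)$ be the set of real $n\times m$ matrices $\x$ for which
\begin{equation}\label{eq:main}
|\q\x-\p|<\psi(\lceil|\q|\rceil)
\end{equation}
has infinitely many solutions $(\q,\p)\in\Lambda$ with $\q\neq\mathbf0$.

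\begin{theorem*}[Inhomogeneous Khintchine--Groshev]
Let $\Lambda=\Z^n\times(\Z^m+\y)$ with $\y\in\R^m$. The set $\scrA(\Lambda,\psi)$ is Lebesgue null if $\sum_{H\geq1}H^{n-1}\psi(H)^m$ converges. It has full measure if the series diverges and $\psi$ is non-increasing.
\end{theorem*}

Duffin and Schaeffer \cite{DS41} showed that monotonicity is needed when $nm=1$. For $\y=\mathbf0$ it is needed in no other case, by work of Gallagher \cite{Gal65} and others that was completed by Beresnevich and Velani \cite{BV10}. For general $\y$ it was removed by Sprind\v{z}uk \cite{Spr79} when $n\geq3$, by Yu \cite{Yu21} when $n=1$ and $m\geq3$, and by Allen and Ram\'irez \cite{AR23} when $nm\geq3$. The case $(2,1)$ was settled by Kim \cite{Kim25}, and the case $(1,2)$ by Allen, Hauke-Treuer and Ram\'irez \cite{AHR26}.

These results rely on the periodicity of $\Lambda$, and we ask whether they extend to quasicrystals. Recall that $\Lambda$ is a \emph{Delone set} if it is uniformly discrete and relatively dense, and a \emph{Meyer set} if in addition $\Lambda-\Lambda$ is uniformly discrete \cite{Mey72,Lag96,Moo97}. Examples include the vertex set of a Penrose tiling, every relatively dense subset of a lattice, and the set of algebraic integers of a real number field whose other conjugates lie in the unit disc. Translates and products of Meyer sets are Meyer sets.

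The closest earlier work concerns cut-and-project sets with regular windows, and uses Ratner's theorems. Marklof and Str\"ombergsson \cite{MS14,MS15} found the limit laws of free path lengths and of directions in such sets. R\"uhr, Smilansky and Weiss \cite{RSW24} proved Schmidt-type counting theorems for almost every such set. To our knowledge, no theorem of Khintchine type was known for arbitrary Meyer sets, even for monotonic $\psi$. We prove one.

\begin{theorem}\label{thm:main}
Let $\Lambda\subset\R^n\times\R^m$ be a Meyer set and let $\psi:\N\to\R_{\geq0}$. If $\sum_{H\geq1}H^{n-1}\psi(H)^m$ converges, then $\scrA(\Lambda,\psi)$ is null. If it diverges, then $\scrA(\Lambda,\psi)$ has full measure in each of the following cases:
\begin{enumerate}
\item[(a)] $\psi$ is non-increasing;
\item[(b)] $nm\geq3$, $\psi$ is arbitrary, and $\Lambda$ meets every translate of $(0,1]^{n+m}$.
\end{enumerate}
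\end{theorem}

The last condition in (b) only fixes the scale, since every Delone set satisfies it after a contraction. It cannot be omitted: take $\Lambda=2\Z^{n+m}$ and $\psi$ supported on the odd numbers. For translated lattices, (b) is the theorem of \cite{AR23}. We do not decide whether (b) holds for all Meyer sets when $nm=2$.

Theorem \ref{thm:main} does not extend to all Delone sets. In fact Khintchine's original theorem is destroyed by a small perturbation of the denominators alone.

\begin{theorem}\label{thm:counter}
\begin{enumerate}
\item[(a)] For all $n,m$ there is a Delone set $\Lambda$, obtained by moving each $v\in\Z^{n+m}$ a distance $o(1)$ as $|v|\to\infty$, such that $\scrA(\Lambda,\psi)$ is null for $\psi(H)=H^{-n/m}$.
\item[(b)] There is an increasing real sequence $a_q=q+o(1)$ such that, for almost every $x$, the inequality $|a_qx-p|<1/(q\log q)$ has only finitely many integer solutions with $q\geq2$.
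\end{enumerate}
\end{theorem}

To prove Theorem \ref{thm:main}, we first reduce all pairs $(n,m)$ to one question about the directions of the points of $\Lambda$. The usual overlap estimates involve greatest common divisors, which are not available here. We use Poisson summation instead, and large overlaps then correspond to nearly parallel vectors in a dual set. The main step is to count such pairs. We do so by attaching to each vector the shortest difference vector that approximates its direction at a suitable polynomial rate.

\vspace{0.3cm}
\noindent\textbf{Notation.} We put $d=n+m$ and $D=d-1$, so that $nm\geq3$ if and only if $D\geq3$. The Euclidean norm is $\|\cdot\|$, and $\dist$ is Euclidean distance. The Lebesgue measure of a set $E$ is $|E|$, and $B(\xi,\rho)=\{\zeta:|\zeta-\xi|<\rho\}$. We write $e(t)=e^{2\pi it}$ and $\widehat f(\kappa)=\int f(v)e(-\kappa\cdot v)\,dv$. Dyadic parameters run over $1,2,4,\dots$. Constants in $\ll$ and $O(\cdot)$ may depend on $n$, $m$, $\Lambda$ and the number $X$ fixed below.

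\section{Proof of Theorem \ref{thm:main}}

Fix $X\geq1$. It is enough to consider $\x\in\Omega:=[-X,X]^{nm}$. We write a point $v=(\q,\p)$ also as $(t,\bu)\in\R\times\R^D$, where $t$ is the first coordinate of $\q$. When $t>0$, its \emph{direction} is $\xi(v)=\bu/t$. Put
$$U=[-1,1]^{n-1}\times[-nX,nX]^m,\qquad \Lambda_H=\{v\in\Lambda: H-1<t\leq H,\ \xi(v)\in U\}.$$
For $\xi=(\xi',\xi'')\in\R^{n-1}\times\R^m$ and $r>0$, let
$$E(\xi,r)=\{\x\in\Omega:|(1,\xi')\x-\xi''|<r\}.$$
A point $v\in\Lambda_H$ has $|\q|=t$. Hence
\begin{equation}\label{eq:solution}
v\in\Lambda_H\ \text{ and }\ \x\in E\big(\xi(v),\psi(H)/H\big)\quad\Longrightarrow\quad v\text{ solves \eqref{eq:main}}.
\end{equation}

Our first lemma reduces the divergence case to a statement about cubes centred at directions. Its proof has two parts. The first is a form of the inheritance of independence in \cite{AR23}. The second obtains full measure from a global second moment and a local first moment, as in \cite{BHV24}.

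\begin{lemma}\label{lem:criterion}
Let $\xi_i\in U$ and $0<\rho_i\leq1$ for $i\in\N$, with $\rho_i\to0$. Let $I_1\subset I_2\subset\cdots$ be finite sets of indices, let $\Psi_N\to\infty$, and put $G_N=\sum_{i\in I_N}\one_{B(\xi_i,\rho_i)}$. Assume that
\begin{enumerate}
\item[(i)] there is $c>0$ such that every cube $Q\subset U$ satisfies
$$\liminf_{N\to\infty}\ \Psi_N^{-1}\sum_{i\in I_N,\ \xi_i\in Q}\rho_i^D\geq c|Q|;$$
\item[(ii)] $\int G_N^2\ll\Psi_N^2$ for large $N$.
\end{enumerate}
Then almost every $\x\in\Omega$ lies in infinitely many of the sets $E(\xi_i,\rho_i^{D/m})$.
\end{lemma}

\begin{proof}
Write $r_i=\rho_i^{D/m}$, $E_i=E(\xi_i,r_i)$, $B_i=B(\xi_i,\rho_i)$ and $F_N=\sum_{i\in I_N}\one_{E_i}$. We first show that
\begin{equation}\label{eq:transfer}
\int F_N^2\ll\int G_N^2.
\end{equation}
For $n=1$ we have $F_N\leq G_N$. Let $n\geq2$, take $i,j$ with $\rho_i\geq\rho_j$, and put $\Delta=|\xi_i-\xi_j|$. Integrating over the first row of $\x$ gives $|E_i\cap E_j|\leq|E_j|\ll r_j^m$. We claim that also
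\begin{equation}\label{eq:transversal}
|E_i\cap E_j|\ll r_i^mr_j^m\Delta^{-m}.
\end{equation}
This is clear if $\Delta\leq4r_i$. Suppose that $\Delta>4r_i$ and $E_i\cap E_j\neq\emptyset$. Subtracting the two defining inequalities gives $\Delta\leq2r_i+nX|\xi_i'-\xi_j'|$, so $|\xi_i'-\xi_j'|\gg\Delta$. The matrix with rows $(1,\xi_i')$ and $(1,\xi_j')$ therefore has a $2\times2$ minor of size $\gg\Delta$. Each column of $\x$ is then confined to a set of measure $O(r_ir_j/\Delta)$, which proves \eqref{eq:transversal}.

If $\Delta\leq\rho_i$, then $|E_i\cap E_j|\ll\rho_j^D\leq|B_i\cap B_j|$. If $\Delta>\rho_i$, then $|\xi-\zeta|\leq3\Delta$ on $B_i\times B_j$, and \eqref{eq:transversal} gives $|E_i\cap E_j|\ll\int_{B_i}\int_{B_j}|\xi-\zeta|^{-m}\,d\zeta\,d\xi$. Summing over all pairs,
$$\int F_N^2\ll\int G_N^2+\iint\frac{G_N(\xi)G_N(\zeta)}{|\xi-\zeta|^m}\,d\zeta\,d\xi.$$
The functions $G_N$ are supported in a fixed bounded set, and $m<D$. So \eqref{eq:transfer} follows from $2G_N(\xi)G_N(\zeta)\leq G_N(\xi)^2+G_N(\zeta)^2$.

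By \eqref{eq:transfer} and (ii), a subsequence of $F_N/\Psi_N$ converges weakly in $L^2(\Omega)$ to some $F$. Let $f\geq0$ be a continuous function on $\R^{nm}$ supported in $\Omega$. Write $\x=(\x_1,\x')$, where $\x_1$ is the first row, and put
$$\tilde f(\xi)=\int f(\xi''-\xi'\x',\x')\,d\x',$$
with $\tilde f=f$ when $n=1$. The function $\tilde f$ is continuous, and $\int_U\tilde f=2^{n-1}\int f$. As $i\to\infty$,
$$\int_{E_i}f=\int_{|\y|<r_i}\tilde f(\xi_i',\xi_i''+\y)\,d\y=2^m\rho_i^D\big(\tilde f(\xi_i)+o(1)\big).$$
Moreover $\sum_{i\in I_N}\rho_i^D\leq\int G_N\ll\Psi_N$. Approximating $\tilde f$ from below by step functions and using (i), we obtain $\int Ff\geq c\int_U\tilde f\geq c\int f$. Thus $F\geq c$ almost everywhere. On the other hand, for each $k$ the integral of $F$ over the set $\{\sup_NF_N\leq k\}$ is zero. All these sets are therefore null.
\end{proof}

We use the Meyer property through the structure theorem of Meyer \cite{Mey72} and Lagarias \cite{Lag96}; see also \cite{Moo97}. It provides an integer $b\geq0$, a lattice $\mathcal L\subset\R^d\times\R^b$, a bounded set $W\subset\R^b$ and a finite set $P\subset\R^d$ such that
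\begin{equation}\label{eq:meyer}
\Lambda\subset P+\{v:(v,v^*)\in\mathcal L\text{ for some }v^*\in W\}.
\end{equation}
By a \emph{majorant} of a bounded set $S$ we mean a Schwartz function $w\geq\one_S$ such that $\widehat w$ is supported in the Euclidean unit ball. One always exists: take a multiple of $|\widehat g|^2$, where $g\geq0$ is a nonzero smooth function supported close enough to the origin. The next lemma is a consequence of Meyer's Poisson formula for cut-and-project sets.

\begin{lemma}\label{lem:poisson}
There are a set $\Gamma\subset\R^d$ containing $0$ and bounded complex numbers $(c_\kappa)_{\kappa\in\Gamma}$ such that $\Gamma-\Gamma$ has $O(1)$ points in every unit cube, and
$$\sum_{v\in\Lambda}\Phi(v)\leq\sum_{\kappa\in\Gamma}c_\kappa\widehat\Phi(\kappa)$$
for every Schwartz function $\Phi\geq0$ on $\R^d$.
\end{lemma}

\begin{proof}
Let $w$ be a majorant of $W$. By \eqref{eq:meyer} and Poisson summation, the left-hand side is at most
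$$\sum_{y\in P}\sum_{(v,v^*)\in\mathcal L}\Phi(v+y)w(v^*)=\frac1{\operatorname{covol}\mathcal L}\sum_{(\kappa,\kappa^*)\in\mathcal L^*}\widehat\Phi(\kappa)\widehat w(\kappa^*)\sum_{y\in P}e(\kappa\cdot y),$$
where $\mathcal L^*$ is the dual lattice. Let $\Gamma$ be the set of $\kappa$ such that $(\kappa,\kappa^*)\in\mathcal L^*$ for some $\|\kappa^*\|\leq1$, and collect the terms with the same $\kappa$. Every translate of $[0,1]^d\times[-2,2]^b$ contains $O(1)$ points of $\mathcal L^*$. This gives the bounds on $c_\kappa$ and on $\Gamma-\Gamma$.
\end{proof}

From now on we write $\kappa=(l,\bk)\in\R\times\R^D$ and
$$L_\kappa(\xi)=l+\bk\cdot\xi.$$
For monotonic $\psi$ we need only that $\Lambda$ has many well separated directions. This is a ubiquity statement in the sense of \cite{BDV06}. For dyadic $R$, put $\delta_R=R^{-d/D}$, and let $\Xi_R$ be a maximal $\delta_R$-separated subset of $\{\xi(v):v\in\Lambda_H,\ R<H\leq2R\}$.

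\begin{lemma}\label{lem:separated}
There is $c>0$ such that, for every cube $Q\subset U$, we have $\#(\Xi_R\cap Q)\geq c|Q|R^d$ for all sufficiently large $R$.
\end{lemma}

\begin{proof}
Let $Q'$ be the cube concentric with $Q$ and half as wide, and let $a$ be its side length. Let $V\geq1$ be a constant to be chosen, put $s=(V/R)^{1/D}$, and define
\begin{align*}
\nu(\xi)&=\#\{(t,\bu)\in\Lambda:R<t\leq2R,\ |\bu-t\xi|\leq s\},\\
\nu^*(\xi)&=\#\{\kappa\in\Gamma\setminus\{0\}:|L_\kappa(\xi)|\leq1/R,\ |\bk|\leq1/s\}.
\end{align*}
Until $V$ is chosen, implied constants are independent of $Q$ and $V$, and $R$ is large in terms of both.

Since $\Lambda$ is relatively dense, it has $\gg|Q'|R^d$ points with $R<t\leq2R$ whose direction lies in the concentric half of $Q'$. Each is counted by $\nu$ on a subset of $Q'$ of measure at least $(s/R)^D$. Hence
\begin{equation}\label{eq:nulower}
\int_{Q'}\nu\gg V|Q'|.
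\end{equation}
Let $w$ be a majorant of $[-2,2]^d$. Apply Lemma \ref{lem:poisson} to $\Phi(t,\bu)=w(t/R,(\bu-t\xi)/s)$, for which $\widehat\Phi(\kappa)=V\widehat w(RL_\kappa(\xi),s\bk)$. This gives
\begin{equation}\label{eq:nuupper}
\nu(\xi)\ll V\big(1+\nu^*(\xi)\big).
\end{equation}

We next estimate $\int_{Q'}\nu^*$. Put $T_0=\max\{1,1/a\}$. The relevant $\kappa\neq0$ with $|\bk|\leq T_0$ lie in a finite set independent of $R$, and each contributes $o(1)$ as $R\to\infty$. Now let $T<|\bk|\leq2T$ with $T\geq T_0$. If $\bk$ lies in a given unit cube and the slab $|L_\kappa|\leq1/R$ meets $Q'$, then $l$ lies in an interval of length $O(aT)$. So there are $O(aT^{D+1})$ such $\kappa$ in all, and each slab meets $Q'$ in measure $O(a^{D-1}/(RT))$. Summing over $T=2^iT_0\leq1/s$, we get
$$\int_{Q'}\nu^*\ll\frac{a^D}{Rs^D}=\frac{|Q'|}{V}.$$
Together with \eqref{eq:nulower} and \eqref{eq:nuupper}, this yields
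$$|Q'|\ll|\{\xi\in Q':\nu(\xi)>0\}|+|Q'|/V.$$

Fix $V$, independently of $Q$, so large that the last term can be absorbed. Every $\xi\in Q'$ with $\nu(\xi)>0$ lies within $s/R+\delta_R\ll\delta_R$ of a point of $\Xi_R$, and this point belongs to $Q$ when $R$ is large. Thus $|Q|\ll\delta_R^D\,\#(\Xi_R\cap Q)$.
\end{proof}

An arbitrary $\psi$ may be supported on very few values of $H$, and then Lemma \ref{lem:separated} gives no information. What we need in that case is the following count of nearly parallel pairs. Its proof uses approximants of a prescribed polynomial quality. Rational approximants of this kind are used to control overlaps for translated lattices in \cite{Sch64,CT24,Kim26}.

\begin{lemma}\label{lem:key}
Let $D\geq3$ and $A,M\geq1$. Let $K$ be a finite family of vectors in $\R^D$, repetitions allowed, with $A\leq\|\bk\|<2A$ for all $\bk\in K$. Suppose that every Euclidean unit ball contains at most $M$ members of $K$, counted with multiplicity, and at most $M$ distinct points of $K-K$. Then
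$$\#\left\{(\bk,\bk')\in K^2:\left\|\frac{\bk}{\|\bk\|}-\frac{\bk'}{\|\bk'\|}\right\|\leq A^{-7/2}\right\}\ll M^3A^D.$$
\end{lemma}

\begin{proof}
Call $\bk'$ a \emph{partner} of $\bk$ if $(\bk,\bk')$ is counted above. Call $\z\in K-K$ an \emph{approximant} of $\bk$ if
$$1\leq\|\z\|\leq A,\qquad\dist(\z,\R\bk)\leq A^{-1}\|\z\|^{-3/2}.$$
Let $h(\bk)$ be the least norm of an approximant of $\bk$, with $h(\bk)=A$ if there is none. We claim that if $0<\ell\leq h(\bk)$ and $\sigma:=A^{-1}\ell^{-3/2}\leq1$, then
\begin{equation}\label{eq:tube}
\#\{\bk'\in K:\dist(\bk',\R\bk)\leq4\sigma\}\ll MA/\ell.
\end{equation}
The vectors in question lie in a tube of length $4A$ and radius $4\sigma$. If $\ell<1$, cover the tube by $O(A)$ unit balls. If $\ell\geq1$, cut it into $O(A/\ell)$ pieces of length at most $\ell/2$ whose cross-sections have diameter at most $\sigma/2$. A nonzero difference $\z$ of two members of $K$ in the same piece satisfies
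$$\|\z\|<\ell\leq h(\bk),\qquad\dist(\z,\R\bk)\leq\sigma\leq A^{-1}\|\z\|^{-3/2}.$$
By the definition of $h(\bk)$, this forces $\|\z\|<1$. So each piece contains at most $M$ members, and \eqref{eq:tube} follows.

The partners of $\bk$ lie within $2A^{-5/2}\leq2A^{-1}h(\bk)^{-3/2}$ of $\R\bk$. By \eqref{eq:tube} with $\ell=h(\bk)$, their number is $O(MA/h(\bk))$. In particular, the members of $K$ without an approximant contribute $O(M^2A^D)$ pairs.

Now fix $\z\in K-K$ with $h:=\|\z\|\in[1,A]$, and let $K_\z$ consist of the members of $K$ that have $\z$ as a shortest approximant. For $\bk\in K_\z$, the sine of the angle between $\R\bk$ and $\R\z$ is at most $A^{-1}h^{-5/2}$. So for any $\bk_0\in K_\z$, all of $K_\z$ lies within $4h^{-5/2}$ of $\R\bk_0$. Apply \eqref{eq:tube} to $\bk_0$ with $\ell=h^{5/3}A^{-2/3}\leq h$, for which $\sigma=h^{-5/2}$. We obtain $\#K_\z\ll M(A/h)^{5/3}$. The remaining pairs therefore number
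$$\ll M^2\sum_{\substack{\z\in K-K\\ 1\leq\|\z\|\leq A}}\left(\frac{A}{\|\z\|}\right)^{8/3}\ll M^3A^D,$$
because $8/3<D$.
\end{proof}

Lemma \ref{lem:key} is false for $D=2$, where the integer vectors give $\gg A^2\log A$ pairs. For $D\geq3$ it leads to the second moment bound required in Lemma \ref{lem:criterion}.

\begin{lemma}\label{lem:variance}
Let $D\geq3$, let $\mathcal H$ be a finite set of integers $H\geq4$, and let $H^{-2/5}\leq\theta_H\leq1$ for $H\in\mathcal H$. Put
$$\Psi=\sum_{H\in\mathcal H}\theta_H^D,\qquad G=\sum_{H\in\mathcal H}\sum_{v\in\Lambda_H}\one_{B(\xi(v),\theta_H/H)}.$$
Then $\int G^2\ll\Psi^2+\Psi$.
\end{lemma}

\begin{proof}
Write $\mu_H=\theta_H^D$. Let $\chi\geq\one_{[-1,0]}$ be smooth and supported in $[-2,2]$, and let $w$ be a majorant of $[-1,1]^D$. If $v=(t,\bu)\in\Lambda_H$ and $\xi\in B(\xi(v),\theta_H/H)$, then $|\bu-t\xi|\leq\theta_H$. So Lemma \ref{lem:poisson}, applied to $\chi(t-H)w((\bu-t\xi)/\theta_H)$, gives
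\begin{equation}\label{eq:expansion}
G(\xi)\leq\sum_{H\in\mathcal H}\mu_H\sum_{\kappa\in\Gamma}c_\kappa\widehat w(\theta_H\bk)\,g_{H,\kappa}(\xi),
\end{equation}
where
$$g_{H,\kappa}(\xi)=\int\chi(t-H)e(-tL_\kappa(\xi))\,dt,\qquad|g_{H,\kappa}(\xi)|=|\widehat\chi(L_\kappa(\xi))|.$$
The function $G$ is supported in $U'=U+[-1,1]^D$. On $U'$, the terms of \eqref{eq:expansion} with $\|\bk\|<1$ add up to $O(\Psi)$, by the decay of $\widehat\chi$. Let $S(\xi)$ be the sum of the other terms, and let $\phi$ be a majorant of $U'$. It suffices to prove that $\int\phi|S|^2\ll\Psi$.

We have
$$\int\phi\,g_{H,\kappa}\overline{g_{H',\kappa'}}=\iint\chi(t-H)\chi(t'-H')e(t'l'-tl)\,\widehat\phi(t\bk-t'\bk')\,dt\,dt'.$$
Hence a quadruple $(H,\kappa,H',\kappa')$ contributes to $\int\phi|S|^2$ only if
\begin{gather}
1\leq\|\bk\|\leq1/\theta_H,\qquad1\leq\|\bk'\|\leq1/\theta_{H'},\label{eq:size}\\
\|t\bk-t'\bk'\|\leq1\quad\text{for some }t,t'\text{ with }|t-H|\leq2,\ |t'-H'|\leq2.\label{eq:resonance}
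\end{gather}
For $J\geq1$, let $\Sigma(\xi,J)$ be the sum of $\mu_H\mu_{H'}$ over the quadruples that satisfy \eqref{eq:size}, \eqref{eq:resonance} and $|L_\kappa(\xi)|,|L_{\kappa'}(\xi)|\leq J$. Expand $\int\phi|S|^2$, drop the vanishing terms, and take absolute values in the rest. All sums converge absolutely, and the decay of $\widehat\chi$ gives
$$\int\phi|S|^2\ll\int\phi(\xi)\sum_{J\text{ dyadic}}J^{-4}\,\Sigma(\xi,J)\,d\xi.$$
Since $\phi$ decays rapidly, the lemma will follow from
\begin{equation}\label{eq:goal}
\Sigma(\xi,J)\ll M^3\Psi,\qquad\text{where }M=J+|\xi|.
\end{equation}

Fix $\xi$ and $J$. For dyadic $A$, let $K_A$ be the family of components $\bk$ of those $\kappa\in\Gamma$ with $|L_\kappa(\xi)|\leq J$ and $A\leq\|\bk\|<2A$. If $|L_\kappa(\xi)|\leq2J$ and $\bk$ lies in a given unit ball, then $l$ lies in an interval of length $O(M)$. By Lemma \ref{lem:poisson}, there are $O(M)$ such points $\kappa$ in $\Gamma-\Gamma$, which contains $\Gamma$. So Lemma \ref{lem:key} applies to $K_A$ with $O(M)$ in place of $M$.

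Consider the quadruples with $\bk\in K_A$ and $\bk'\in K_{A'}$. By symmetry we may assume that $Z:=A/A'\geq1$. By \eqref{eq:size} we have $A\leq1/\theta_H\leq H^{2/5}$. In \eqref{eq:resonance} we have $t\geq H/2$ and $t'>0$, and therefore
\begin{equation}\label{eq:angle}
\left\|\frac{\bk}{\|\bk\|}-\frac{\bk'}{\|\bk'\|}\right\|\leq\frac{2}{t\|\bk\|}\leq\frac4{HA}\leq4A^{-7/2}.
\end{equation}
Partition $\R^D$ into cubes $\tau$ of Euclidean diameter $A^{-7/2}$. Let $n_\tau$ and $n'_\tau$ count the members of $K_A$ and of $K_{A'}$ whose unit vectors lie in $\tau$. As $A^{-7/2}\leq(A')^{-7/2}$, Lemma \ref{lem:key} bounds both $\sum n_\tau^2$ and $\sum(n'_\tau)^2$. Each cube is within $4A^{-7/2}$ of only $O(1)$ others. So by the Cauchy--Schwarz inequality, the number of pairs in $K_A\times K_{A'}$ satisfying \eqref{eq:angle} is
\begin{equation}\label{eq:pairs}
\ll M^3(AA')^{D/2}.
\end{equation}

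Fix such a pair. Condition \eqref{eq:resonance} implies $\big|H\|\bk\|-H'\|\bk'\|\big|\ll A$. Thus each $H'$ occurs with $O(1)$ values of $H$, and each $H$ occurs with $O(Z)$ values of $H'$. Put $\alpha=\mu_HA^D$ and $\beta=\mu_{H'}(A')^D$. Both are at most $1$ by \eqref{eq:size}, and
\begin{equation}\label{eq:weight}
(AA')^{D/2}\mu_H\mu_{H'}=Z^{D/2}\beta\mu_H=Z^{-D/2}\alpha\mu_{H'}.
\end{equation}
If $\alpha\geq Z^{D+1}\beta$, then \eqref{eq:weight} is at most $Z^{-D/2-1}\alpha\mu_H$. Otherwise $\alpha\leq\alpha^{1/(D+1)}\leq Z\beta^{1/(D+1)}$, and \eqref{eq:weight} is at most $Z^{1-D/2}\beta^{1/(D+1)}\mu_{H'}$. Since $D\geq3$, in both cases
$$(AA')^{D/2}\mu_H\mu_{H'}\leq Z^{-3/2}(\theta_HA)^{1/2}\mu_H+Z^{-1/2}(\theta_{H'}A')^{1/2}\mu_{H'}.$$
We sum this over $(H,H')$ and use \eqref{eq:pairs}. The contribution of $(A,A')$ to $\Sigma(\xi,J)$ is then
$$\ll M^3Z^{-1/2}\Bigg(\sum_{H:\ \theta_HA\leq1}(\theta_HA)^{1/2}\mu_H+\sum_{H':\ \theta_{H'}A'\leq1}(\theta_{H'}A')^{1/2}\mu_{H'}\Bigg).$$
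Sum the first term over dyadic $A$ and $Z$, and the second over dyadic $A'$ and $Z$. All these series are geometric, and we obtain \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that the series converges, so that $\psi$ is bounded. A solution of \eqref{eq:main} with $\x\in\Omega$ and $\lceil|\q|\rceil=H$ has $|\p|\ll H$. By uniform discreteness, $\Lambda$ has $O(H^{n-1+m})$ such points. For $H\geq2$, each is a solution for a set of $\x\in\Omega$ of measure $O((\psi(H)/H)^m)$. The Borel--Cantelli lemma shows that $\scrA(\Lambda,\psi)\cap\Omega$ is null. From now on the series diverges.

(a) For dyadic $R$, put
$$\varepsilon_R=\min\left\{1,\ R^d\left(\frac{\psi(2R)}{2R}\right)^m\right\},\qquad\rho_R=\varepsilon_R^{1/D}\delta_R.$$
By monotonicity, $\varepsilon_R>0$ and $\Psi_N:=\sum_{R\leq2^N}\varepsilon_R\to\infty$. We apply Lemma \ref{lem:criterion} to the cubes $B(\xi,\rho_R)$ with $\xi\in\Xi_R$, where $I_N$ corresponds to $R\leq2^N$. Since $\rho_R^D=\varepsilon_RR^{-d}$, condition (i) follows from Lemma \ref{lem:separated}.

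Let $g_R=\sum_{\xi\in\Xi_R}\one_{B(\xi,\rho_R)}$. For $R\leq R'$, a cube of radius $\rho_R$ meets $O(1+(\rho_R/\delta_{R'})^D)$ of the cubes that make up $g_{R'}$. As $\#\Xi_R\ll\delta_R^{-D}$, we get
$$\int g_Rg_{R'}\ll\delta_R^{-D}\big(1+(\rho_R/\delta_{R'})^D\big)\rho_{R'}^D=(R/R')^d\varepsilon_{R'}+\varepsilon_R\varepsilon_{R'}.$$
Hence $\int G_N^2\ll\Psi_N+\Psi_N^2$, which gives (ii). Finally, for $R<H\leq2R$ we have $\rho_R^{D/m}\leq\psi(2R)/(2R)\leq\psi(H)/H$. By Lemma \ref{lem:criterion} and \eqref{eq:solution}, almost every $\x\in\Omega$ belongs to $\scrA(\Lambda,\psi)$.

(b) Here $D\geq3$. Put
$$\theta_H=\min\{1,H^{n-1}\psi(H)^m\}^{1/D},\qquad\mathcal H=\{H\geq4:\theta_H\geq H^{-2/5}\}.$$
The series $\sum\theta_H^D$ diverges, while $\sum H^{-2D/5}$ converges. Therefore
$$\Psi_N:=\sum_{H\in\mathcal H,\ H\leq N}\theta_H^D\to\infty.$$
We apply Lemma \ref{lem:criterion} to the cubes $B(\xi(v),\theta_H/H)$ with $H\in\mathcal H$ and $v\in\Lambda_H$, where $I_N$ corresponds to $H\leq N$. Condition (ii) is Lemma \ref{lem:variance}.

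For a cube $Q\subset U$, there are $(|Q|+o(1))H^D$ vectors $\mathbf a\in\Z^D$ such that every point of $(H-1,H]\times(\mathbf a+(0,1]^D)$ has its direction in $Q$. Each of these disjoint unit cubes meets $\Lambda$, so (i) holds with $c=1$. Since $(\theta_H/H)^{D/m}\leq\psi(H)/H$, we conclude again from Lemma \ref{lem:criterion} and \eqref{eq:solution}.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

In both examples we move the lattice points so that they determine too few directions. The second uses the theorem of Erd\H{o}s \cite{Erd60} on the multiplication table, later sharpened by Ford \cite{For08}, in the form
\begin{equation}\label{eq:table}
\#\{ab:a,b\in\N,\ a,b\leq Y\}\ll Y^2(\log Y)^{-0.08}\qquad(Y\geq2).
\end{equation}
The multiplication table plays a similar role in the study of eigenvalue gaps in \cite{BBRR17}.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(a) For each $j\geq1$, choose $O((j2^j)^D)$ rays from the origin such that every $v\in\R^d$ with $|v|<2^{j+1}$ is within $1/(4j)$ of one of them. Move each $v\in\Z^d$ with $2^j\leq|v|<2^{j+1}$ onto such a ray, by a distance of at most $1/(4j)$. The result is a Delone set $\Lambda$.

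Let $j$ be large, and suppose that a point $(\q,\p)$ of level $j$ solves \eqref{eq:main} for some $\x\in\Omega$. Then $|\p|\leq nX|\q|+1$, so $|\q|\gg2^j$ and
$$\frac{|\q\x-\p|}{|\q|}\ll2^{-jd/m}.$$
The left-hand side depends only on $\x$ and the ray. Each ray thus accounts for a set of $\x\in\Omega$ of measure $O(2^{-jd})$. Level $j$ accounts for measure $O(j^D2^{-j})$ in total, and the Borel--Cantelli lemma applies.

(b) For $j\geq1$, put $R=2^j$ and $T=10\lceil j^{0.02}\rceil$. For $R\leq q<2R$, define
$$b_q=\lceil TR^2/q\rceil,\qquad a_q=TR^2/b_q,$$
and let $a_1=1$. Then $b_q\leq TR$ and $0\leq q-a_q<q/b_q\leq4/T$. So $(a_q)$ is increasing and $a_q=q+o(1)$.

Suppose that $|x|\leq X$ and $|a_qx-p|<1/(q\log q)$ with $R\leq q<2R$. Then $|p|\leq3XR$ and
$$\left|x-\frac{pb_q}{TR^2}\right|\ll\frac1{jR^2}.$$
By \eqref{eq:table} with $Y=3XTR$, the integer $pb_q$ takes $O(T^2R^2j^{-0.08})$ values. These $x$ therefore form a set of measure $O(j^{-1.04})$. This is summable in $j$, and the Borel--Cantelli lemma completes the proof.
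\end{proof}

\end{document}
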